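\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bQl}{{\bf Q}_{\ell}}
\newcommand{\bQp}{{\bf Q}_p}
\newcommand{\bCp}{{\bf C}_p}
\newcommand{\Zh}{\widehat{\bf Z}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\Ab}{{\overline A}}
\newcommand{\Bb}{{\overline B}}
\newcommand{\Xb}{{\overline X}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\trop}{\operatorname{trop}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
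\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}

\begin{document}
\title{On the algebraic part of $p$-adic intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raskind and Xarles attached rigid analytic tori $J^i(X)$ to a variety
with totally degenerate reduction over a $p$-adic field. Their $p$-adic
Generalized Hodge Conjecture predicts the algebraic part of $J^2(X)$.
We show that it is false for every $p$, as is their conjectural formula
for a product of three Tate curves. We propose a corrected conjecture.
For an abelian variety it says that the algebraic part of $J^i$ is the
annihilator of the Jordan algebra generated by the multiplicative
periods. We prove one inclusion for all totally degenerate abelian
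varieties. We prove equality for $J^2$ when no simple factor has
dimension $8,12,16,\dots$, and for every $J^i$ when each simple factor
has odd dimension or dimension at most $7$.
\end{abstract}

AMS classification: 14K30 (primary), 14C25, 14C30 and 14G22 (secondary)
\parindent=0cm
\parskip=6pt

\section*{Introduction}

Let $X$ be the product of three complex elliptic curves
$\bC/(\bZ+\bZ\tau_j)$. A relation such as
$$\tau_1+\tau_2=\tau_3$$
gives a rational class in $H^3(X,\bQ)$ with no component of type
$(3,0)$. Hodge expected such classes to be supported on divisors.
Grothendieck [Gro] used a product of three elliptic curves to show that
this fails: the classes supported on divisors must form a sub-Hodge
structure. His amended conjecture says that the algebraic part of the
intermediate Jacobian is the largest \emph{subtorus} whose tangent
space lies in $H^{1,2}$.

Now let $K$ be a finite extension of $\bQp$, and let $X$ have totally
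degenerate reduction over $K$. Raskind and Xarles [RX] use rational
structures $T^a_j$ on the graded pieces of its \'etale cohomology to
define analytic tori $J^i(X)$. They also define an \emph{enriched
monodromy operator}
$$\bN:\ T^1_1\to T^3_0\otimes K^*.$$
Let $J^2_a(X)$ be the part of $J^2(X)$ that comes from algebraically
trivial cycles. Conjecture 21 of [RX] says that its lattice spans the
kernel of $\bN$. For a product of three Tate curves whose parameters
satisfy $r$ independent multiplicative relations, Conjecture 23 of [RX]
says accordingly that
$$\dim J^2_a(X)=6+r.$$

We shall see that the dimension is $9-c$, where $c$ is the number of
isogeny classes among the three curves. Both conjectures therefore fail
for
$$q_1=p,\qquad q_2=p(1+p),\qquad q_3=p^2(1+p).$$
The reason is the $p$-adic form of Grothendieck's objection: the kernel
of $\bN$ need not come from a subtorus. This happens often. In every
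dimension $g\geq 3$, simple abelian varieties violating Conjecture 21
are dense among the principally polarized abelian varieties over $\bQp$
with split toric reduction (Proposition 20).

The main purpose of this paper is to find and prove the right
statement. We let $J^i_h(X)$ be the largest subtorus of $J^i(X)$ killed
by $\bN$, and we conjecture that $J^i_a(X)=J^i_h(X)$. For an abelian
variety $A$ with period matrix $q=(q_{ab})$ and valuation $v$, consider
the rational matrices
$$S_\varphi=v(q)^{-1}\varphi(q),\qquad \varphi\in\Hom(K^*,\bQ).$$
They form a vector space $\cP$, and $\ker\bN$ is the annihilator of
$\cP$. We show that $J^i_h(A)$ is given by the annihilator of the
\emph{Jordan algebra} $\cJ$ generated by $\cP$. Our main results
(Corollary 11, Theorem 12 and Corollary 14) are the inclusion
$$J^i_a(A)\subseteq J^i_h(A)$$
for all totally degenerate $A$ and all $i$, and equality in the
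following cases:
\begin{itemize}
\item[a)] $i=2$, and no simple factor of $A$ has dimension
$8,12,16,\dots$;
\item[b)] $i$ is arbitrary, and every simple factor of $A$ has odd
dimension or dimension at most $7$.
\end{itemize}
In these cases $J^i_a(A)$ is computed by linear algebra over $\bQ$ from
the valuations of the periods and the multiplicative relations among
them. For example, every totally degenerate abelian threefold satisfies
$$\dim J^2_a(A)=9-\dim\cJ.$$
We do not prove equality for all $A$. For $i=2$, the only simple factors
left out are those whose Jordan algebra is a form of a spin factor.
Proposition 15 shows that equality in general would give the
algebraicity of Weil classes on all totally degenerate abelian
varieties. We also leave open whether Conjecture 23 of [RX] holds for
curves defined over number fields.

The closest earlier work is that of Gregory and Liedtke [GL], who
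disproved Raskind's $p$-adic Tate conjecture for divisors [R]. Their
examples rest on the difference between $p$-adic and rational
exponents. The conjectures of [RX] use rational exponents, so those
examples do not affect them. The Lie algebra we attach to $\cJ$ is that
of Tits, Kantor and Koecher, familiar from tube domains [Sa]. Looijenga
and Lunts [LL] generate similar Lie algebras from Lefschetz operators.
The use of invariant theory to reach a level one piece from $H^1$
follows the complex work of Hazama [Ha] and Abdulali [Ab]. The
rationality statement in \S 3 is related to the rationality results of
Madapusi Pera [MP] and to the tropical cycle classes of Liu [Li]. We
give a direct proof, valid also for $\ell=p$. The only cycles we use
that do not come from divisors are those of Markman [Ma1], [Ma2]. The
preprint [Ma2] is needed only for $i\geq3$ and simple factors of
dimension six.

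The plan is as follows. In \S 1 we fix notation and state the corrected
conjecture. In \S 2 we compute $J^i_h(A)$. We prove the inclusion in
\S 3 and the equality in \S 4. The examples are in \S 5.

\section{Notation and Preliminaries}

\subsection{Notation}
Throughout, $K$ is a finite extension of $\bQp$ with valuation $v$ and
algebraic closure $\Kb$. A bar denotes base change to $\Kb$. We replace
$K$ by a finite extension whenever convenient, and we fix an isomorphism
$\Kb\cong\bC$ in order to use Hodge theory. Cycles are taken over $\Kb$
with rational coefficients. Analytic tori are considered up to isogeny.

For $X$ smooth and projective, let
$$C^i_\ell(X)\subseteq H^{2i-1}(\Xb,\bQl)$$
be the sum of the images of $H^1(D,\bQl)(1-i)$ under all algebraic
correspondences from smooth projective varieties $D$ over $\Kb$. This is
the $(i-1)$-st step of the coniveau filtration. Its twist by $i$ is the
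rational Tate module of an abelian variety $J^i_a(X)$, the Abel-Jacobi
image of the algebraically trivial cycles of codimension $i$. For $i=2$
this is, up to isogeny, Murre's algebraic representative [Mu], which is
the variety denoted $J^2_a(X)$ in [RX].

\subsection{Totally Degenerate Abelian Varieties}
An abelian variety $A$ of dimension $g$ over $K$ is \emph{totally
degenerate} if, after a finite extension, $A^{an}={\cal T}/\Lambda$ with
${\cal T}$ a split torus and $\Lambda\subset{\cal T}(K)$ a lattice. Let
$L_\bZ$ be the character group of ${\cal T}$. Put $L=L_\bZ\otimes\bQ$
and $\Lambda^\vee=\Hom(\Lambda,\bZ)$. The \emph{periods} of $A$ are the
numbers $q(x,\lambda)=x(\lambda)\in K^*$. Define
$$V=V(A)=L\oplus\Lambda^\vee_\bQ,\qquad
T^a_j=\bigwedge\nolimits^jL\otimes\bigwedge\nolimits^{j+a}\Lambda^\vee_\bQ
\ \subseteq\ \bigwedge\nolimits^{a+2j}V.$$
The periods give a map $L\to\Lambda^\vee_\bQ\otimes K^*$. Extending it
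by zero on $\Lambda^\vee_\bQ$, and then as a derivation, we get the
enriched monodromy operator
$$\bN:\ T^a_j\to T^{a+2}_{j-1}\otimes K^*.$$
For $\varphi\in\Hom(K^*,\bQ)$ we write $N_\varphi=(1\otimes\varphi)\bN$,
and we put $N=N_v$. The set of all $N_\varphi$ does not change when $K$
is enlarged. The description of homomorphisms in terms of lattices
([Ge]; see also [GL]) reads as follows.

\begin{lemma}
For totally degenerate $A$ and $B$, pull-back identifies
$\Hom(\Bb,\Ab)\otimes\bQ$ with the space of linear maps $V(A)\to V(B)$
that respect the two summands and commute with every $N_\varphi$.
\end{lemma}

We next recall the \'etale cohomology. The covering ${\cal T}\to A^{an}$
gives a map $\Lambda^\vee\to H^1(\Ab,\Zh)$. Choose compatible roots
$q(x,\lambda)^{1/n}$, bimultiplicative in $x$ and $\lambda$. They make
the $\mu_n$-torsor of $n$-th roots of $x$ on ${\cal T}$ equivariant
under $\Lambda$. It thus descends to $\Ab$, and we get a class
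$\tilde x\in H^1(\Ab,\Zh(1))$ that pulls back to the Kummer class $(x)$.
These two maps identify $H^1(\Ab,\Zh)$ with
$(\Lambda^\vee\otimes\Zh)\oplus(L_\bZ\otimes\Zh(-1))$. Hence
\begin{equation}
H^m(\Ab,\bQl)=\bigoplus_{a+2j=m}T^a_j\otimes\bQl(-j),
\end{equation}
compatibly with cup products.

The Galois group preserves the increasing filtration by $j$, which is
the monodromy filtration up to renumbering. The cocycle
$\sigma\mapsto\sigma\tilde x-\tilde x$ is, up to sign, the Kummer
cocycle of $q(x,-)$. So the extension formed by two consecutive graded
pieces is classified by the image of $\bN$ under
$K^*\to H^1(K,\bQl(1))$. Distinct Tate twists remain nonisomorphic over
finite extensions of $K$. Consequently, Galois equivariant maps between
twists of the spaces (1) are strictly compatible with these filtrations.

\subsection{Intermediate Jacobians}
The map $N:T^{-1}_i\to T^1_{i-1}$ is bijective (this also follows from
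the $\mathfrak{sl}_2$-action of \S 2). The intermediate Jacobian
$J^i(A)$ is the analytic torus whose cocharacters span $T^1_{i-1}$,
whose lattice spans $T^{-1}_i$, and whose periods are
$$\bN:\ T^{-1}_i\to T^1_{i-1}\otimes K^*.$$
Its subtori correspond to the pairs of subspaces
$U^{-1}\subseteq T^{-1}_i$ and $U^1\subseteq T^1_{i-1}$ such that
\begin{equation}
NU^{-1}=U^1,\qquad N_\varphi U^{-1}\subseteq U^1\ \mbox{ for all }\varphi.
\end{equation}
The dimension of such a subtorus is $\dim U^1$.

\begin{definition}
A subtorus is \emph{killed by $\bN$} if $\bN U^1=0$. A sum of such
subtori is again one. We denote the largest by $J^i_h(A)$.
\end{definition}

With the lattices and operators of [RX], the same definition applies to
any $X$ with totally degenerate reduction.

\begin{conjecture}
The graded pieces of $C^i_\ell(X)$ are spanned by the subspaces $U^{-1}$
and $U^1$ of $J^i_h(X)$. In short, $J^i_a(X)=J^i_h(X)$.
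\end{conjecture}

Conjecture 21 of [RX] makes the same assertion for $i=2$, but with
$U^1=\ker\bN$ and $U^{-1}=N^{-1}U^1$. It omits the second condition
in (2).

\begin{remark}
{\rm In [RX] the $T^a_j$ are defined from a semi-stable model, and for
products of Tate curves they are computed from the uniformization (see
Remark 22 there). For abelian varieties we take the description by
uniformization as the definition, and we read Conjecture 21 in this
sense. Conjecture 23, and our formulas for $\dim J^i_a(A)$, do not
depend on comparing the two descriptions.}
\end{remark}

\section{The Jordan Algebra of Periods}

We use $N$ to identify $\Lambda^\vee_\bQ$ with $L$, so that
$V=L\oplus L$. For $S\in\End(L)$ put
$$N_S=\begin{pmatrix}0&0\\ S&0\end{pmatrix},\qquad
F_S=\begin{pmatrix}0&S\\ 0&0\end{pmatrix},\qquad
H=\begin{pmatrix}1&0\\ 0&-1\end{pmatrix}.$$
These act on tensor and exterior powers of $V$ as derivations. We have
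$N_\varphi=N_{S_\varphi}$ for a unique $S_\varphi\in\End(L)$, and
$S_v=1$. The operators $F=F_1$, $H$ and $N$ form an
$\mathfrak{sl}_2$-triple, and $H$ acts on $T^a_j$ by $-a$.

A polarization gives an isogeny $\psi:\Lambda\to L_\bZ$ such that
$q(\psi\lambda,\lambda')$ is symmetric and has positive definite
valuation. Define an inner product on $L$ by
$(\psi\lambda,\psi\lambda')=v(q(\psi\lambda,\lambda'))$. Then
$$(S_\varphi\psi\lambda,\psi\lambda')=\varphi(q(\psi\lambda,\lambda')),$$
so every $S_\varphi$ is self-adjoint.

\begin{definition}
Let $\cP$ be the vector space of all $S_\varphi$. Let $\cJ=\cJ(A)$ be
the smallest subspace of $\End(L)$ that contains $\cP$ and is closed
under $(S,S')\mapsto SS'+S'S$. Let $\fg\subseteq\End(V)$ be the Lie
algebra generated by $F$ and the $N_\varphi$. For a subspace
${\cal S}\subseteq\End(L)$, put
$$\Ann^i({\cal S})=\{u\in T^1_{i-1}:\ N_Su=0\mbox{ for all }S\in{\cal S}\}.$$
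\end{definition}

Thus $\dim\cP$ is the rank of the group generated by the periods, and
$\Ann^i(\cP)$ is the kernel of $\bN$ on $T^1_{i-1}$.

\begin{lemma}
We have $\fg=N_\cJ\oplus[F_\cJ,N_\cJ]\oplus F_\cJ$. The tensor powers of
$V$ are semisimple $\fg$-modules, and $\End_\fg(V)$ consists of the maps
induced by $\End(\Ab)\otimes\bQ$.
\end{lemma}

{\bf Proof}: The identities
$$[N_{S'},[F,N_S]]=N_{SS'+S'S},\qquad [F,[F,N_S]]=-2F_S$$
show that $\fg$ contains the right hand side. That side is a Lie
algebra, because a Jordan algebra of operators is closed under
$(S,S',S'')\mapsto SS'S''+S''S'S$. It is stable under taking adjoints
for the inner product on $L\oplus L$, which gives semisimplicity.
Finally, a map commuting with $H$ and $N$ commutes with $F$. So the last
assertion is Lemma 1.

Say that a $\fg$-module has \emph{level one} if the eigenvalues of $H$
on it lie in $\{1,-1\}$.

\begin{proposition}
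Put $W^1=\Ann^i(\cJ)$ and $W^{-1}=FW^1$. Then $W=W^{-1}\oplus W^1$ is
the largest $\fg$-submodule of level one in $\bigwedge^{2i-1}V$, and the
pair $(W^{-1},W^1)$ defines $J^i_h(A)$.
\end{proposition}

{\bf Proof}: Let $U=U^{-1}\oplus U^1$ be a submodule of level one, where
$H$ acts on $U^a$ by $-a$. Each $N_S$ lowers eigenvalues by two, so
$U^1\subseteq W^1$. The representation theory of $\mathfrak{sl}_2$ gives
$U^{-1}=FU^1$ and $NU^{-1}=U^1$. Hence $U\subseteq W$, and $U$ defines a
subtorus killed by $\bN$.

By Lemma 6 and the Poincar\'e-Birkhoff-Witt theorem, the eigenvalues of
$H$ on the submodule generated by $W^1$ are at least $-1$. They are odd
and symmetric about zero, so this submodule has level one. It contains
$W$, and therefore equals $W$.

It remains to consider a pair $(U^{-1},U^1)$ that satisfies (2) and is
killed by $\bN$. For $u\in U^1$ we have $Nu=0$ and $Hu=-u$, whence
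$NFu=u$ and $F^2u=0$. As $N$ is injective on $T^{-1}_i$, we get
$FU^1=U^{-1}$ and $FU^{-1}=0$. So $U^{-1}\oplus U^1$ is stable under $F$
and all the $N_\varphi$. It is then a $\fg$-submodule of level one, and
lies in $W$.

We now list the possibilities for $\cJ$. By a \emph{spin factor} we mean
the Jordan algebra $\bR\oplus\bR^m$ of a positive definite quadratic
form. Those of dimension $3$, $4$ and $6$ are $\Sym_2(\bR)$,
$\Herm_2(\bC)$ and $\Herm_2(\bH)$.

\begin{lemma}
The algebra $\cJ\otimes\bR$ is a product of simple Jordan algebras
$\cK$. There are corresponding decompositions
$L\otimes\bR=\bigoplus L_\cK$, $V\otimes\bC=\bigoplus V_\cK$ and
$\fg\otimes\bC=\bigoplus\fg_\cK$, in which $\fg_\cK$ acts only on
$V_\cK$. Either $\cK$ is a spin factor of dimension at least $5$ and $8$
divides $\dim L_\cK$, or $\cK$ appears in the following table:
$$\begin{array}{l|c|c|l}
\cK&\dim L_\cK\mbox{ is divisible by}&\fg_\cK&V_\cK\mbox{ is a multiple of}\\ \hline
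\Sym_n(\bR),\ n\geq1&n&\mathfrak{sp}_{2n}&{\rm std}\\
\Herm_n(\bC),\ n\geq2&2n&\mathfrak{sl}_{2n}&{\rm std}\oplus{\rm std}^\vee\\
\Herm_n(\bH),\ n\geq3&4n&\mathfrak{so}_{4n}&{\rm std}
\end{array}$$
If every $\cK$ appears in the table, then every irreducible
$\fg\otimes\bC$-module of level one occurs in $V\otimes\bC$.
\end{lemma}

{\bf Proof}: Since $\cJ\otimes\bR$ consists of self-adjoint operators,
it is formally real. By [JNW] it is a product of spin factors, algebras
in the table, and copies of the Albert algebra. The last cannot be
realized by operators. The units of the factors are orthogonal
idempotents of $\End(L\otimes\bR)$, and they give the decompositions.

A spin factor of dimension at least $5$ contains four anticommuting
involutions. They generate $M_2(\bH)$, whose modules have real dimension
divisible by $8$. For $\cK=\Herm_n({\bf D})$ in the table, the unital
special universal envelope is $M_n({\bf D})$ (see [Ja]; for $n=2$ it is
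a Clifford algebra). So $L_\cK$ is a multiple of ${\bf D}^n$. The $N_S$
and $F_S$ generate $\mathfrak{sp}_{2n}(\bR)$, $\mathfrak{su}(n,n)$ or
$\mathfrak{so}^*(4n)$ acting on ${\bf D}^{2n}$ (see [Sa]). This gives
the table.

For the last assertion, choose positive roots so that $H$ is dominant.
The values of the fundamental weights on $H$ are
$$1,2,\dots,n;\qquad 1,2,\dots,n,\dots,2,1;\qquad 1,2,\dots,2n-2,\ n-1,\ n$$
in the three cases. They are all positive integers. A highest weight
with value $1$ on $H$ is thus a single fundamental weight of a single
factor. It is the weight of the standard representation or of its dual,
since $n\geq 3$ in the third case.

\section{The Classes of Algebraic Cycles}

The goal of this section is to show that $\fg$ kills all algebraic
classes. The units among the periods are seen by $p$-adic cohomology, so
it matters that the following proposition includes the prime $p$.

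\begin{proposition}
Let $Z\subseteq\Ab$ be an integral subvariety of dimension $d$. For
$\alpha\in\bigwedge^d\Lambda^\vee$ and $x_1,\dots,x_d\in L_\bZ$, the
element
$$\int_Z\alpha\cup\tilde x_1\cup\dots\cup\tilde x_d$$
of $\Zh$ lies in $\bZ$.
\end{proposition}

{\bf Proof}: We work with Berkovich spaces over $\bCp$ and use three
known results.
\begin{itemize}
\item[(i)] The inverse image of a rational polytope under
$\trop:{\cal T}\to E=\Hom(L_\bZ,\bR)$ is affinoid. The image in $E$ of a
closed analytic subset of dimension $e$ of this affinoid is a finite
union of rational polytopes of dimension at most $e$ ([Gu], \S\S 4--5).
\item[(ii)] A morphism of affinoid spaces with empty relative boundary
is finite ([Be1], Corollary 2.5.13).
\item[(iii)] For every $n\geq1$, a smooth separated space $U$ of pure
dimension $d$ has a trace map $H^{2d}_c(U,\mu_n^{\otimes d})\to\bZ/n$.
It is compatible with push-forward by \'etale maps, and with the
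algebraic trace under the comparison isomorphism ([Be2], \S\S 7.1--7.2).
We do not need this map to be injective.
\end{itemize}

Let $\tau:A^{an}\to E/\Lambda$ be the proper map induced by $\trop$. The
class $\alpha$ is pulled back from $H^d(E/\Lambda,\bZ)$. By (i),
$\Sigma=\tau(Z^{an})$ is a compact polyhedron of dimension at most $d$.
Triangulate it by small rational simplices. The group $H^d(\Sigma,\bZ)$
is generated by the images of the orientation classes
$[\delta]\in H^d_c(\delta,\bZ)$ of the open $d$-simplices $\delta$. So
it suffices to treat
$$I(x_1,\dots,x_d)=\int_Z\tau^*[\delta]\cup\tilde x_1\cup\dots\cup\tilde x_d.$$
This number does not change if we replace $\delta$ by a smaller nonempty
open convex subset.

Lift $\delta$ to $E$. The open set $U=\tau^{-1}(\delta)\cap Z^{an}$ then
lifts to ${\cal T}$, and $\tilde x$ restricts on it to the Kummer class
$(x)$. Call a $d$-tuple $y=(y_1,\dots,y_d)$ of characters
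\emph{transversal} if the linear map $y:E\to\bR^d$ is injective on
$\delta$. This is a nonempty Zariski open condition, so the
corresponding tensors span $L^{\otimes d}$. Since $I$ is multilinear and
$\Zh\cap\bQ=\bZ$, it is enough to show that $I(y)\in\bZ$ for transversal
$y$.

Such a tuple defines a morphism
$$y:\ U\to\Omega=\trop^{-1}(y(\delta))\subset\bG_m^{d,an}.$$
Let $P\subset y(\delta)$ be a rational polytope. The inverse image of
the affinoid $\trop^{-1}(P)$ is the part of $U$ over the polytope
$\delta\cap y^{-1}(P)$, which is affinoid by (i). Moreover $U$ has no
boundary. So $y$ is finite, by (ii).

The space $U$ is reduced of pure dimension $d$, and we are in
characteristic zero. Hence $y$ is \'etale outside a closed analytic
subset of dimension less than $d$. By (i) we can shrink $\delta$ to
avoid the image of this subset, and we can also arrange that $y(\delta)$
is a product of open intervals. Then $y$ is finite \'etale, of some
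degree $m$, over a product of annuli. By (iii), $I(y)$ is $\pm m$ times
the trace on $\Omega$ of
$$\trop^*[y(\delta)]\cup(t_1)\cup\dots\cup(t_d),$$
where the $t_j$ are the coordinates.

To compute this trace, embed $\Omega$ in a product of $d$ Tate curves
with sufficiently small parameters. It becomes, up to sign, a product of
numbers $\int\lambda\cup\tilde t$, where $\lambda$ and $t$ generate
$\Lambda^\vee$ and $L_\bZ$ for a Tate curve. Each of these is $\pm1$ in
$\Zh$, by the formula for the Weil pairing on a Tate curve. So
$I(y)=\pm m$, which completes the proof.

\begin{theorem}
Let $z\in H^{2k}(\Ab,\bQl(k))$ be the class of an algebraic cycle. Its
components in $(1)$ vanish for $j>k$. The component with $j=k$ is an
element $\bar z$ of $T^0_k$. It is independent of $\ell$, it is nonzero
if $z$ is, and it is killed by $\fg$.
\end{theorem}

We call $\bar z$ the \emph{leading term} of $z$.

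{\bf Proof}: Enlarge $K$ so that $z$ is Galois invariant, and write
$z=\sum z_j$. The nonzero component with largest $j$ is invariant in
$T^{2k-2j}_j\otimes\bQl(k-j)$, so it has $j=k$. This gives the vanishing
and nonvanishing assertions.

By Proposition 9 for $Z=\Ab$, the trace on $T^0_g$ takes rational
values. Cup product is therefore a perfect pairing
$T^0_k\times T^0_{g-k}\to\bQ$, independent of $\ell$. The other
components of $z$ are orthogonal to $T^0_{g-k}$. Proposition 9 for the
components of the cycle now shows that $z_k$ is rational and independent
of $\ell$.

Take $\ell=p$. Since $\bar z$ lifts to an invariant class, its image
under the connecting map to $T^2_{k-1}\otimes H^1(K,\bQp(1))$ is zero.
By \S 1.2, that image is the Kummer class of $\pm\bN\bar z$. The map
$K^*\otimes\bQ\to H^1(K,\bQp(1))$ is injective, because $K^*$ is the
product of $\bZ$, a finite group and a free $\bZ_p$-module of finite
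rank. Thus $N_\varphi\bar z=0$ for all $\varphi$. Finally,
$N\bar z=H\bar z=0$ implies $F\bar z=0$.

\begin{corollary}
Let $A$ be totally degenerate. There are a totally degenerate abelian
variety $B$ and a correspondence $\gamma$ inducing isomorphisms
$H^1(\Bb,\bQl)(1-i)\cong C^i_\ell(A)$ for all $\ell$. The associated
graded map comes from an injection
$$\bar\gamma:\ V(B)\to\bigwedge\nolimits^{2i-1}V(A),$$
which is independent of $\ell$ and commutes with $H$, $F$ and every
$N_\varphi$. It identifies $J^i_a(A)$ with a subtorus of $J^i_h(A)$. In
particular,
$$\dim J^i_a(A)\leq\dim\Ann^i(\cJ).$$
\end{corollary}

{\bf Proof}: The group $H^1(D)$ is pulled back from the Albanese variety
of $D$. So $C^i_\ell(A)$ is spanned by the images of correspondences
from simple abelian varieties. The first cohomology of a simple abelian
variety is an irreducible Hodge structure. We can therefore select
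finitely many of these correspondences which are injective and whose
images have direct sum $C^i_\ell(A)$. This gives $B$ and $\gamma$.

For $\ell\neq p$, over a finite extension of $K$, all the Galois
constituents of $H^1(\Bb,\bQl)$ are Tate twists, by (1). An abelian part
in the semi-stable reduction of $B$ would contribute constituents of
weight one. Hence $B$ is totally degenerate.

Apply Theorem 10 to $B\times A$, and take the K\"unneth component of the
leading term of $\gamma$ in
$$\bigwedge\nolimits^{2\dim B-1}V(B)\otimes\bigwedge\nolimits^{2i-1}V(A)
\cong\Hom\Big(V(B),\bigwedge\nolimits^{2i-1}V(A)\Big).$$
This is the graded map $\bar\gamma$, and it commutes with the stated
operators. It is injective by strictness. Its image is a submodule of
level one for the Lie algebra $\fg$ of $A$, so Proposition 7 applies.
The corresponding subtorus is isogenous to $J^1(B)$, the dual of $B$,
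and hence to $J^i_a(A)$.

\section{The Algebraic Part}

We can now state the main theorem.

\begin{theorem}
Let $A$ be a totally degenerate abelian variety and let $i\geq1$.
Suppose that for every simple isogeny factor $B$ of $\Ab$, each simple
factor of $\cJ(B)\otimes\bR$ is one of the following:
\begin{itemize}
\item[a)] $\Sym_n(\bR)$, with $n\geq1$;
\item[b)] $\Herm_n(\bC)$, with $n>i$;
\item[c)] $\Herm_n(\bH)$, with $n\geq3$ and $2n>i$;
\item[d)] $\Herm_n(\bC)$, with $n\in\{2,3\}$ and $\dim B=2n$.
\end{itemize}
Then $J^i_a(A)=J^i_h(A)$. That is, for every $\ell$ the two graded
pieces of $C^i_\ell(A)$ are spanned by $\Ann^i(\cJ)$ and $F\Ann^i(\cJ)$,
and
$$\dim J^i_a(A)=\dim\Ann^i(\cJ).$$
\end{theorem}

Note that $\cJ(A)$ embeds in the product of the $\cJ(B)$ and maps onto
each of them. So every simple factor $\cK$ of $\cJ(A)\otimes\bR$ maps
isomorphically onto a factor of some $\cJ(B)\otimes\bR$. In particular,
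every $\cK$ appears in the table of Lemma 8.

For case d) we use Markman's theorems. Let $B$ be a polarized complex
abelian variety of dimension $2n$ with an action of an imaginary
quadratic field $k$, on which the Rosati involution is complex
conjugation. The polarization defines a hermitian form on the $k$-vector
space $H_1(B,\bQ)$. Suppose that this form is hyperbolic, that is, of
signature $(n,n)$ and discriminant $(-1)^n$. Then the space of Weil
classes
$$\bigwedge\nolimits_k^{2n}H^1(B,\bQ)\subset H^{2n}(B,\bQ)$$
consists of algebraic classes if $n=2$ [Ma1] or $n=3$ [Ma2].

\begin{lemma}
Under the hypotheses of Theorem 12, every element of
$(V^{\otimes 2i})^\fg$ is the leading term of an algebraic class in
$H^1(\Ab)^{\otimes2i}\subset H^{2i}(\Ab^{2i})$.
\end{lemma}

{\bf Proof}: Let ${\cal A}_m\subseteq(V^{\otimes m})^\fg$ be the
$\bQ$-vector space of leading terms of algebraic classes. These spaces
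are stable under tensor products and permutations. By Lemma 6 they are
also stable under $\End_\fg(V)$ acting on any one factor. A polarization
gives a nondegenerate element of ${\cal A}_2$, so
${\cal A}_2=(V^{\otimes2})^\fg$.

Extend scalars to $\bC$, and decompose $V$ as in Lemma 8. We apply the
first fundamental theorem of invariant theory [We] to each $\fg_\cK$. It
shows that the invariants are spanned, up to permutation, by tensor
products of invariants of degree two and of determinants. For
$\mathfrak{sl}_{2n}$, a determinant involves $2n$ copies of ${\rm std}$
or $2n$ copies of its dual. For $\mathfrak{so}_{4n}$, it involves $4n$
copies of ${\rm std}$. There are none in case a), and in cases b) and c)
their degree exceeds $2i$.

This leaves case d). Here $L(B)\otimes\bR$ is a single copy of $\bC^n$.
By Lemma 6, $k=\End(\Bb)\otimes\bQ$ satisfies $k\otimes\bR=\bC$, so it
is an imaginary quadratic field. The two eigenspaces of $k$ in
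$V(B)\otimes\bC$ are ${\rm std}$ and ${\rm std}^\vee$.

We claim that the hermitian form of $B$ is hyperbolic. The action of $k$
on the invariant differentials $L(B)\otimes\Kb$ is defined over $\bQ$.
Both embeddings of $k$ thus occur $n$ times, and the signature is
$(n,n)$. For every prime $\ell$, including $p$, the rational Tate module
of the uniformizing torus is a free $k\otimes\bQl$-submodule of
$V_\ell(B)$ of rank $n$. It is isotropic, since there is no nonzero
Galois equivariant map $\bQl(2)\to\bQl(1)$. The form is therefore
hyperbolic at every place. The claim follows from Landherr's Hasse
principle [La].

By Markman's theorems the Weil classes of $B$ are algebraic. Their
leading terms span $\bigwedge_k^{2n}V(B)$, whose complexification is
spanned by the determinants of the two eigenspaces. Every other
determinant for $\fg_\cK$ is obtained from one of these by applying
elements of $\End_\fg(V)\otimes\bC$ to the factors. So
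${\cal A}_{2i}\otimes\bC$ contains all the invariants, which proves the
lemma.

{\bf Proof of Theorem 12}: Let $W$ be as in Proposition 7, and let
$U\subseteq W$ be the image of $\bar\gamma$ in Corollary 11. The module
$V$ is self-dual. By the last assertion of Lemma 8, $W$ is spanned by
the images of the $\fg$-linear maps
$$f:\ V^\vee\to\bigwedge\nolimits^{2i-1}V.$$
Such a map is an invariant of $V\otimes\bigwedge^{2i-1}V$, and it lifts
to an invariant of $V^{\otimes2i}$. Apply Lemma 13 and pull back along
the diagonal in the last $2i-1$ factors. We find that $f$ is the leading
term of an algebraic class in $H^1(\Ab)\otimes H^{2i-1}(\Ab)$.

This class is a correspondence from $H^{2g-1}(\Ab)$ to $H^{2i-1}(\Ab)$.
Its image lies in $C^i_\ell(A)$, because cup product with the $(g-1)$-st
power of a polarization maps $H^1(\Ab)$ onto $H^{2g-1}(\Ab)$. Passing to
graded pieces, the image of $f$ lies in $U$. Hence $U=W$.

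\begin{corollary}
Let $A$ be totally degenerate.
\begin{itemize}
\item[(i)] If no simple factor of $\Ab$ has dimension $8,12,16,\dots$,
then $J^2_a(A)=J^2_h(A)$.
\item[(ii)] If every simple factor of $\Ab$ has odd dimension or
dimension at most $7$, then $J^i_a(A)=J^i_h(A)$ for all $i$.
\end{itemize}
\end{corollary}

{\bf Proof}: Let $B$ be simple. The algebra $\cJ(B)$ is semisimple, and
its central idempotents give idempotents of $\End(\Bb)\otimes\bQ$, so it
is simple over $\bQ$. The factors $\cK$ of $\cJ(B)\otimes\bR$ are
indexed by the embeddings of its centre, a totally real field over which
$L(B)$ is a vector space. The $L_\cK$ thus have the same dimension,
which divides $\dim B$. Now use the divisibilities in Lemma 8.

If $4\nmid\dim B$, then $\cK$ is $\Sym_n(\bR)$, or $\Herm_n(\bC)$ with
$n\geq3$ odd. For $i=2$ these are cases a) and b). If $\dim B$ is odd,
only case a) occurs. If $\dim B\leq7$, only cases a) and d) occur.

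The next result shows that cycles such as Markman's are really needed.

\begin{proposition}
If $J^i_a(A)=J^i_h(A)$, then every element of $(\bigwedge^{2i}V)^\fg$ is
the leading term of an algebraic class.
\end{proposition}

{\bf Proof}: By hypothesis, the map $\bar\gamma$ of Corollary 11 is an
isomorphism onto $W$. Any $\fg$-linear map $f:V\to\bigwedge^{2i-1}V$ has
image in $W$. The map $\bar\gamma^{-1}f$ commutes with $H$ and all the
$N_\varphi$, so it comes from $\Hom(\Bb,\Ab)\otimes\bQ$ by Lemma 1. Thus
$f$ is induced by an algebraic correspondence.

Apply these correspondences to one factor of the class of a polarization
in $H^1(\Ab)\otimes H^1(\Ab)$. We get that every invariant of
$V\otimes\bigwedge^{2i-1}V$ is a leading term. Restriction to the
diagonal maps these invariants onto $(\bigwedge^{2i}V)^\fg$.

\begin{remark}
{\rm Suppose that a CM field $k$ acts on $A$, with $\dim_kV=2i$. The Lie
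algebra $\fg$ is generated by nilpotent $k$-linear operators, so it
kills $\bigwedge^{2i}_kV$. The space of Weil classes is the image of a
projector built from the action of $k$. By Proposition 15, Conjecture 3
for $J^i(A)$ therefore implies that the Weil classes of $A$ are
algebraic. For $i=2$ the dimension of such an $A$ is $2[k:\bQ]$, which
accounts for the list $8,12,16,\dots$ in Corollary 14. The algebraicity
of Weil classes on split eightfolds, announced in [OA], would allow
$n=4$ in case d) with the same proof.}
\end{remark}

\section{Examples}

\subsection{Abelian Threefolds}

\begin{theorem}
Let $A$ be a totally degenerate abelian threefold. Then
$$\dim J^2_a(A)=9-\dim\cJ,\qquad \dim\ker(\bN|T^1_1)=9-\dim\cP.$$
Conjecture 21 of {\rm [RX]} holds for $A$ if and only if $\cP$ is a
Jordan algebra.
\end{theorem}

{\bf Proof}: We have $T^1_1=L\otimes\bigwedge^2L$ and
$T^3_0=\bigwedge^3L\cong\bQ$. The formula
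$N_S(x\otimes\omega)=Sx\wedge\omega$ defines a perfect pairing between
the nine-dimensional spaces $\End(L)$ and $T^1_1$. So
$\dim\Ann^2({\cal S})=9-\dim{\cal S}$ for every subspace ${\cal S}$. The
theorem follows from Corollary 14.

\subsection{Three Tate Curves}

\begin{corollary}
Let $X$ be a product of three Tate curves with parameters $q_1,q_2,q_3$.
Let $c$ be the number of their isogeny classes over $\Kb$, and let $r$
be the rank of the group of multiplicative relations among the $q_j$.
Then
$$\dim J^2_a(X)=9-c.$$
Conjectures 21 and 23 of {\rm [RX]} fail for $X$ exactly when $c=3$ and
$r=1$. This occurs over $\bQp$ for every $p$.
\end{corollary}

{\bf Proof}: Here $S_\varphi$ is the diagonal matrix with entries
$\varphi(q_j)/v(q_j)$, and $\dim\cP=3-r$. The $j$-th and $k$-th entries
agree for all $\varphi$ if and only if $q_j$ and $q_k$ are
multiplicatively dependent, that is, if and only if the two curves are
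isogenous. So $\cJ$ is the algebra of diagonal matrices that are
constant on isogeny classes, and $\dim\cJ=c$.

By Theorem 17, both conjectures hold if and only if $3-r=c$. We have
$1\leq3-r\leq c$, and $3-r=1$ forces $c=1$. So equality fails only for
$c=3$ and $r=1$. The parameters $p$, $p(1+p)$ and $p^2(1+p)$ are
pairwise multiplicatively independent and satisfy $q_1q_2=q_3$.

\begin{remark}
{\rm The case $c=3$, $r=1$ is the one not covered by Proposition 24 of
[RX]. The value $6$ can be checked there without \S\S 2--4. The three
curves are pairwise nonisogenous and have no complex multiplication, so
the Hodge group of $X$ is $SL_2^3$ [Im]. The K\"unneth component
$H^1\otimes H^1\otimes H^1$ is then an irreducible Hodge structure with
a part of type $(3,0)$, and it contributes nothing to $J^2_a(X)$. The
other components have total dimension $12$ and are supported on
divisors.}
\end{remark}

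\subsection{Simple Abelian Varieties}
A symmetric $g\times g$ matrix $q$ with entries in $\bQp^*$ and with
$v(q)$ positive definite defines a principally polarized abelian variety
$A_q$ with split toric reduction. All such abelian varieties over $\bQp$
arise in this way.

\begin{proposition}
Let $g\geq3$. For a $p$-adically dense set of matrices $q$, the abelian
variety $A_q$ is geometrically simple and
$$\dim J^2_a(A_q)=g(g-1),\qquad
\dim\ker(\bN|T^1_1)=g(g-1)+\binom g3.$$
\end{proposition}

{\bf Proof}: Put $u=1+p$ if $p$ is odd, and $u=5$ if $p=2$. Any $q$ can
be approximated by matrices with entries
$\zeta_{ab}\,p^{M_{ab}}u^{R_{ab}}$. Here the $\zeta_{ab}$ are roots of
unity, $M=v(q)$, and $R$ is any symmetric integer matrix in a suitable
congruence class modulo a power of $p$.

The polynomial $\det(tM-R)$, in $t$ and the entries of $R$, is
irreducible: it is the generic symmetric determinant after a change of
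variables. By Hilbert's irreducibility theorem we can choose $R$ in the
given class so that $S=M^{-1}R$ has irreducible characteristic
polynomial. Then $\cP$ is spanned by $1$ and $S$, and $\cJ=\bQ[S]$ is a
totally real field of degree $g$. This field is its own commutant in
$\End(L)$, so $A_q$ is geometrically simple by Lemma 1. Theorem 12
applies, with every $\cK$ equal to $\Sym_1(\bR)$.

Choose a basis $e_1,\dots,e_g$ of $L\otimes\bR$ of eigenvectors of $S$.
The eigenvalues are distinct, and $\cJ\otimes\bR$ is the algebra of all
diagonal matrices. It kills the $g(g-1)$ vectors
$e_a\otimes(e_a\wedge e_b)$ with $a\neq b$. The rest of
$T^1_1\otimes\bR$ is a sum of three-dimensional spaces, one for each
triple $a<b<c$, with bases
$$e_a\otimes(e_b\wedge e_c),\qquad e_b\otimes(e_c\wedge e_a),\qquad
e_c\otimes(e_a\wedge e_b).$$
The diagonal matrix with entries $t_1,\dots,t_g$ sends the vector with
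coordinates $(w_a,w_b,w_c)$ to
$(t_aw_a+t_bw_b+t_cw_c)\,e_a\wedge e_b\wedge e_c$. So each of these
spaces contributes nothing to $\Ann^2(\cJ)$ and one dimension to
$\Ann^2(\cP)$. This proves the proposition.

\begin{remark}
{\rm The Tate curves in our explicit example have rational parameters.
Their $j$-invariants are therefore transcendental, by [BDGP]. By
Corollary 18, Conjecture 23 of [RX] for curves defined over number
fields is equivalent to a transcendence statement: three pairwise
nonisogenous Tate curves with algebraic $j$-invariants should have
multiplicatively independent parameters. We have not been able to prove
this.}
\end{remark}

\centerline{\bf References}

\begin{itemize}
\item[{\bf [Ab]}] S. Abdulali, Abelian varieties and the general Hodge
conjecture, Compositio Math. 109 (1997) 341-355.

\item[{\bf [BDGP]}] K. Barr\'e-Sirieix, G. Diaz, F. Gramain and G.
Philibert, Une preuve de la conjecture de Mahler-Manin, Invent. Math.
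124 (1996) 1-9.

\item[{\bf [Be1]}] V. Berkovich, Spectral Theory and Analytic Geometry
over Non-Archimedean Fields, Math. Surveys and Monographs 33, AMS, 1990.

\item[{\bf [Be2]}] V. Berkovich, \'Etale cohomology for non-Archimedean
analytic spaces, Publ. Math. I.H.E.S. 78 (1993) 5-161.

\item[{\bf [Ge]}] L. Gerritzen, On non-Archimedean representations of
abelian varieties, Math. Ann. 196 (1972) 323-346.

\item[{\bf [GL]}] O. Gregory and C. Liedtke, $p$-adic Tate conjectures
and abeloid varieties, Documenta Math. 24 (2019) 1879-1934.

\item[{\bf [Gro]}] A. Grothendieck, Hodge's general conjecture is false
for trivial reasons, Topology 8 (1969) 299-303.

\item[{\bf [Gu]}] W. Gubler, Tropical varieties for non-archimedean
analytic spaces, Invent. Math. 169 (2007) 321-376.

\item[{\bf [Ha]}] F. Hazama, The generalized Hodge conjecture for stably
nondegenerate abelian varieties, Compositio Math. 93 (1994) 129-137.

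\item[{\bf [Im]}] H. Imai, On the Hodge groups of some abelian
varieties, K\=odai Math. Sem. Rep. 27 (1976) 367-372.

\item[{\bf [Ja]}] N. Jacobson, Structure and Representations of Jordan
Algebras, AMS Colloquium Publications 39, 1968.

\item[{\bf [JNW]}] P. Jordan, J. von Neumann and E. Wigner, On an
algebraic generalization of the quantum mechanical formalism, Ann. of
Math. 35 (1934) 29-64.

\item[{\bf [La]}] W. Landherr, \"Aquivalenz Hermitescher Formen \"uber
einem beliebigen algebraischen Zahlk\"orper, Abh. Math. Sem. Univ.
Hamburg 11 (1936) 245-248.

\item[{\bf [Li]}] Y. Liu, Tropical cycle classes for non-Archimedean
spaces and weight decomposition of de Rham cohomology sheaves, Ann. Sci.
\'Ecole Norm. Sup. 53 (2020) 291-352.

\item[{\bf [LL]}] E. Looijenga and V. Lunts, A Lie algebra attached to a
projective variety, Invent. Math. 129 (1997) 361-412.

\item[{\bf [Ma1]}] E. Markman, The monodromy of generalized Kummer
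varieties and algebraic cycles on their intermediate Jacobians, J. Eur.
Math. Soc. 25 (2023) 231-321.

\item[{\bf [Ma2]}] E. Markman, Cycles on abelian $2n$-folds of Weil type
from secant sheaves on abelian $n$-folds, arXiv:2502.03415.

\item[{\bf [MP]}] K. Madapusi Pera, Toroidal compactifications of
integral models of Shimura varieties of Hodge type, Ann. Sci. \'Ecole
Norm. Sup. 52 (2019) 393-514.

\item[{\bf [Mu]}] J. Murre, Applications of algebraic K-theory to the
theory of algebraic cycles, in Algebraic Geometry, Sitges 1983, Lecture
Notes in Math. 1124, Springer, 1985, 216-261.

\item[{\bf [OA]}] OpenAI, Algebraicity of Weil classes on split abelian
eightfolds, preprint, 2026.

\item[{\bf [R]}] W. Raskind, A generalized Hodge-Tate conjecture for
algebraic varieties with totally degenerate reduction over $p$-adic
fields, in Algebra and Number Theory (R. Tandon, ed.), Hindustan Book
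Agency, 2005.

\item[{\bf [RX]}] W. Raskind and X. Xarles, On $p$-adic intermediate
Jacobians, Trans. Amer. Math. Soc. 359 (2007) 6057-6077. Numbering as in
arXiv:math/0601401.

\item[{\bf [Sa]}] I. Satake, Algebraic Structures of Symmetric Domains,
Iwanami Shoten and Princeton University Press, 1980.

\item[{\bf [We]}] H. Weyl, The Classical Groups, Princeton University
Press, 1939.
\end{itemize}

\end{document}
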